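\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\mathrm{trop}}

\begin{document}

\title[On the geometry of $2g$-dimensional $q$-Painlev\'e equations]{On the geometry of the $2g$-dimensional $q$-Painlev\'e equations associated with arbitrary lattice polygons}
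\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{discrete Painlev\'e equation, pseudo-isomorphism, space of initial conditions, degree growth, cluster transformation, dimer model}

\begin{abstract}
For every convex lattice polygon with $g\geq1$ interior points we construct a smooth projective family of rational $2g$-folds on which the deautonomised dimer system, together with its Weyl group symmetries, acts by pseudo-isomorphisms for all values of the parameters. We prove that the generic degree of any translation is comparable to one plus the squared length of its shift vector, so that all the resulting $q$-difference equations have exactly quadratic degree growth. The 4-dimensional $q$-Painlev\'e I system of Stokes, Takenawa and Carstea comes from one polygon with $g=2$. For that system we find a further symmetry, which raises the rank of the lattice of translations from two to three, the largest possible.
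\end{abstract}

\maketitle

\section{Introduction}

The behaviour of a discrete system at its singularities is one of the most reliable guides to its integrability. For equations of order two, Sakai \cite{Sakai} turned this principle into geometry. After finitely many blow-ups, a discrete Painlev\'e equation becomes an isomorphism between members of a family of rational surfaces, and its symmetries and degree growth can be read from the Picard lattice.

In higher dimensions one asks instead for pseudo-isomorphisms, that is, isomorphisms in codimension one. Such spaces of initial conditions have been found for certain Weyl group actions \cite{TT} and for several 4-dimensional systems \cite{CT,Tak21,Tak24}. Stokes, Takenawa and Carstea \cite{STC} treated a two-component $q$-Painlev\'e I equation, whose non-autonomous form is
\begin{equation}\label{eq:STC}
\varphi:\quad \bar q_1=\frac{1-q_2/b_{28}}{q_1q_2p_2},\quad \bar p_1=q_2,\quad \bar q_2=\frac{1-q_1/b_{14}}{q_1p_1q_2},\quad \bar p_2=q_1 .
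\end{equation}
They regularised it by 28 blow-ups of $(\p^1)^{\times4}$, proved that its degree growth is quadratic, and realised $\widetilde W(A_1^{(1)})\times\widetilde W(A_1^{(1)})$ by pseudo-isomorphisms. Very recently Dzhamay, Stokes and Willox \cite{DSW} regularised one autonomous reduction of the discrete KdV equation in each dimension at least three, and again obtained quadratic growth. In \cite{STC,DSW} the centres are found by following the singularity patterns of the given map, and the outcome is checked in charts.

A large supply of higher-order $q$-Painlev\'e equations comes from cluster algebras. Goncharov and Kenyon \cite{GK} attached an integrable system to every convex lattice polygon by means of dimers on a torus. Its discrete symmetries were studied in \cite{FM,GI,GR}, and its deautonomisation in \cite{BGM,BGMS}. Weyl group actions on quivers were constructed in \cite{MOT}. Gross, Hacking and Keel \cite{GHK} showed that mutations are isomorphisms in codimension one between certain \emph{non-compact} blow-ups of toric varieties, and Mizuno \cite{Miz1,Miz2} used this to recover Sakai's multiplicative surfaces. Two things are missing in higher dimensions. One needs a finite invariant set of divisors at infinity, and then a smooth projective variety with exactly these divisors. The second point is delicate, since resolving a singular model adds divisors and may destroy the invariance.

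In this paper we supply both, for all polygons at once. Our results are as follows.
\begin{enumerate}
\item For every convex lattice polygon with $g\ge1$ interior points there is a smooth projective family of rational $2g$-folds, with a simple normal crossing anticanonical divisor, on which the group generated by dimer moves and reflections acts by pseudo-isomorphisms. This holds for all parameter values (Theorem \ref{th:dimer}).
\item If an element $f$ of this group multiplies the parameters by powers of $q$, with exponent vector $t(f)$, then its generic degree satisfies $\deg f\asymp 1+|t(f)|^2$ (Theorem \ref{th:dimer}).
\item The family of \cite{STC} is the case of one polygon with $g=2$. It has a reflection symmetry not found in \cite{STC}, and with it the translations realise every shift in $\Z^3$. Those of \cite{STC} lie in a sublattice of rank two (Theorem \ref{th:4D}).
\end{enumerate}
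Here $A\asymp B$ means that $A/B$ lies between two positive constants. Statements (1) and (2) follow from Theorems \ref{th:reg} and \ref{th:deg}, which hold for any group of cluster transformations whose tropicalisation preserves a gauge. The key step is Lemma \ref{lem:fan}: the primitive lattice points in a large sublevel set of a gauge are exactly the ray generators of a smooth projective fan.

Earlier results on degrees of cluster maps include \cite{FH}, and \cite{Mase} for reductions of the bilinear discrete KP equation. As far as we know, neither the projective spaces of initial conditions nor the two-sided degree estimate were previously available for general polygons.

\section{Pseudo-isomorphisms and cluster transformations}\label{sec:prelim}

We work over $\C$ and identify a prime divisor with its valuation on the function field. A birational map of smooth projective varieties is a \emph{pseudo-isomorphism} if it restricts to an isomorphism between open sets whose complements have codimension at least two. This is the case exactly when it induces a bijection between the two sets of prime divisors. Pull-back by pseudo-isomorphisms respects composition and preserves effective classes. For toric varieties we refer to \cite{CLS}.

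A \emph{quiver} is a skew-symmetric integer $n\times n$ matrix $\eps$, here of rank $2g>0$. Let $\Lambda=\Z^n$, with basis $e_i$ and form $\{e_i,e_j\}=\eps_{ij}$, and put
\[
K=\ker\{\cdot,\cdot\},\qquad M=\Lambda/K,\qquad N=\Hom(M,\Z),\qquad v_i=\{\cdot,e_i\}\in N .
\]
If $v_i\neq0$ we write $v_i=d_iu_i$ with $u_i$ primitive and $d_i\geq1$. The torus $\Hom(\Lambda,\C^*)$ has characters $y^\lambda$ and coordinates $y_i=y^{e_i}$. It maps onto the \emph{parameter space} $\cB=\Hom(K,\C^*)$, and the fibres $T_b$ are its symplectic leaves. We fix a splitting $\Lambda\cong K\oplus M$ and a basis of $M$. This identifies each $T_b$ with the standard torus in $\p^{2g}$.

Following \cite{FG}, we use three elementary operations. Write $[a]_+=\max(a,0)$.
\begin{itemize}
\item \emph{Mutation} $\mu_k$ replaces the basis by $e_k'=-e_k$ and $e_j'=e_j+[\eps_{jk}]_+e_k$ for $j\ne k$. It is accompanied by the birational map
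\begin{equation}\label{eq:mut}
\mu_k^*\,y^\lambda=y^\lambda(1+y_k)^{-\{\lambda,e_k\}} .
\end{equation}
Thus $y_k'=y_k^{-1}$ and $y_j'=y_jy_k^{[\eps_{jk}]_+}(1+y_k)^{-\eps_{jk}}$.
\item \emph{Relabelling} permutes the basis.
\item \emph{Reversal} negates both the basis and the form, so that $\eps'=-\eps$ and $y_i'=y_i^{-1}$.
\end{itemize}
The compositions which lead from $\eps$ back to $\eps$ form a group $\Aut(\eps)$ of birational maps. Each $f\in\Aut(\eps)$ acts on $K$ by $f^*y^k=y^{f^*k}$, hence on $\cB$, and restricts to a birational map $T_b\dashrightarrow T_{f(b)}$ for every $b$. We write $\deg f$ for the degree of this restriction as a self-map of $\p^{2g}$. The parameter $b$ is \emph{non-resonant} if $y^k(b)\neq1$ for all nonzero $k\in K$. This condition is invariant and holds for very general $b$.

\begin{definition}
Suppose that a composition $F$ of elementary operations leads from $\eps$ to a quiver in which rows $i$ and $j$ are equal. Then $F^{-1}\circ(i\,j)\circ F\in\Aut(\eps)$ is called a \emph{reflection}.
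\end{definition}

The Weyl group generators of \cite{MOT} are of this form.

\section{Singularities and their confinement}

We describe singularity patterns by two kinds of valuation on $\C(T_b)$. In the language of \cite{STC}, the first kind accounts for cyclic patterns and the second for confining ones.

For $w\in N$, let $\nu_w$ be the monomial valuation with $\nu_w(y^\lambda)=\langle\lambda,w\rangle$. If $u$ is primitive, $\nu_u$ is the valuation of the boundary divisor $D_u$ of the toric variety $T_b\cup D_u$ defined by the ray through $u$.

Next, let $F_u$ be the field generated by the characters orthogonal to a primitive $u$. Choose a character $x$ with $\nu_u(x)=1$, so that $\C(T_b)=F_u(x)$. Let $Z\subset T_b$ be a prime divisor invariant under the one-parameter subgroup $u$. For $r\in\Z$ define
\[
\nu_{Z,u,r}\Big(\sum_j a_jx^j\Big)=\min_j\,(\ord_Za_j+rj),\qquad a_j\in F_u .
\]
Then $\nu_{Z,u,0}=\ord_Z$ and $\nu_{Z,-u,r}=\nu_{Z,u,-r}$. For $r\geq1$ the valuation has a geometric meaning. Blow up $D_u\cap\overline Z$, then its copy in the strict transform of $D_u$, and so on. If $s$ is a local equation of $Z$, each step replaces $x$ by $x/s$. Hence the $r$-th exceptional divisor is $\nu_{Z,u,r}$. In particular this valuation depends only on the pair $(D_u,\,D_u\cap\overline Z)$ near the generic point of the centre.

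Put
\[
n_Z(u)=\sum_{i:\ u_i=u}d_i\,\ord_Z(1+y_i).
\]
Let $\cV_b$ consist of the prime divisors of $T_b$ together with all $\nu_{Z,u,r}$ such that $1\le r\le n_Z(u)$.

The next lemma is a form of \cite[Section 3]{GHK}. We give a proof because we need it on every leaf, including those on which centres collide.

\begin{lemma}\label{lem:conf}
Each elementary operation carries $\cV_b$ bijectively onto the corresponding set for the new quiver. It carries $\nu_w$ to $\nu_{w'}$, where $w'=w$ for a relabelling or a reversal, and for a mutation
\[
w'=\mu_k^{\tr}(w)=w+[-\langle e_k,w\rangle]_+\,v_k .
\]
\end{lemma}

\begin{proof}
Relabelling and reversal change neither the torus nor the collection of vectors $v_i$ and hypersurfaces $\{1+y_i=0\}$. The same holds for $\mu_k$ if $v_k=0$. So let $v_k\neq0$.

The $\nu_w$-initial form of \eqref{eq:mut} is $y^\lambda$, $y^{\lambda-\{\lambda,e_k\}e_k}$ or $\mu_k^*y^\lambda$ itself, according as $\langle e_k,w\rangle$ is positive, negative or zero. In each case these forms are linearly independent for distinct classes $\lambda\in M$, and their weights are $\langle\lambda,w'\rangle$. Hence $\nu_w\circ\mu_k^*=\nu_{w'}$. Note also that $v_k'=-v_k$ and $v_i'=\mu_k^{\tr}(v_i)$ for $i\ne k$.

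Let $Z$ be a component of $\{1+y_k=0\}$. If $Z$ also lies in $\{1+y_i=0\}$ with $v_i\ne0$, then $e_i$ and $e_k$ are proportional in $M$, so $u_i=\pm u_k$. The members of $\cV_b$ attached to $Z$ are therefore
\[
\nu_{Z,u_k,r},\qquad -n_Z(-u_k)\le r\le n_Z(u_k).
\]
The map $\mu_k^*$ fixes $F_{u_k}$ and multiplies $x$ by $(1+y_k)^{-d_k}$, so it changes $r$ to $r-d_k$. On the other hand, mutation lowers $n_Z(u_k)$ by $d_k$ and raises $n_Z(-u_k)$ by $d_k$. So the old interval is mapped onto the new one.

The remaining prime divisors of $T_b$ correspond to one another, because $\mu_k$ is an automorphism of $T_b\setminus\{1+y_k=0\}$. Finally, let $Z\not\subset\{1+y_k=0\}$ and $n_Z(u)>0$. Put $\eta=y_k$ if $\langle e_k,u\rangle\geq0$, and $\eta=y_k^{-1}$ otherwise. By \eqref{eq:mut}, $\mu_k$ extends to an open embedding
\[
(T_b\cup D_u)\setminus\{1+\eta=0\}\longrightarrow T_b\cup D_{u'},\qquad u'=\mu_k^{\tr}(u).
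\]
Its domain contains the generic point of $D_u\cap\overline Z$. For $i\ne k$ with $u_i=u$ we have $u_i'=u'$ and $d_i'=d_i$. Moreover $\mu_k^*y_i'=y_i(1+\eta)^{-\eps_{ik}}$ equals $y_i$ on $D_u$, since either $\eps_{ik}=0$ or $\eta$ vanishes on $D_u$. So $D_u\cap\overline Z$ goes to a centre with the same multiplicity, and the geometric description above matches the two chains of valuations. The same argument applies to the inverse map.
\end{proof}

Thus $f\mapsto f^{\tr}$ is an action of $\Aut(\eps)$ on $N_\R$ by piecewise linear maps. It does not depend on $b$, and it preserves the set of primitive vectors.

\begin{lemma}\label{lem:refl}
Every reflection acts trivially on $N_\R$.
\end{lemma}

\begin{proof}
If rows $i$ and $j$ are equal then $e_i-e_j\in K$. So the transposition $(i\,j)$ is the identity on $M$ and on $N_\R$, and the same is true of the action of its conjugates on $N_\R$.
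\end{proof}

\section{Regularisation by pseudo-isomorphisms}

\begin{definition}
A \emph{gauge} is a Lipschitz function $h:N_\R\to\R$ which is positively homogeneous of degree one and positive away from the origin.
\end{definition}

\begin{theorem}\label{th:reg}
Let $G\subset\Aut(\eps)$ be a subgroup whose action on $N_\R$ preserves a gauge. Then there is a smooth projective family $X\to\cB$ with the following properties.
\begin{enumerate}
\item Each fibre $X_b$ is a compactification of $T_b$, obtained from a smooth projective toric variety by blow-ups along smooth centres of codimension two.
\item The strict transform $D$ of the toric boundary is an anticanonical divisor with simple normal crossings.
\item For all $f\in G$ and all $b\in\cB$, the map $f:X_b\dashrightarrow X_{f(b)}$ is a pseudo-isomorphism which permutes the components of $D$.
\end{enumerate}
\end{theorem}

\subsection{The sequence of blow-ups}

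We begin with the toric blow-ups. They follow a truncated Stern--Brocot procedure.

\begin{lemma}\label{lem:fan}
Let $h$ be a gauge and $\Sigma_*$ a complete projective fan in $N_\R$. For all large $R$ there is a smooth projective refinement $\Sigma$ of $\Sigma_*$ whose set of ray generators is exactly
\[
S=\{u\in N \text{ primitive}\mid h(u)\le R\}.
\]
Given finitely many rays in advance, we may also require that no cone of $\Sigma$ contains two of them.
\end{lemma}

\begin{proof}
Fix a Euclidean norm and write $\hat x=x/|x|$. Let $L$ be a Lipschitz constant for $h$, and let $c>0$ be the minimum of $h$ on the unit sphere. Cut $\Sigma_*$ by sufficiently many rational hyperplanes and take a projective toric resolution. This gives a smooth projective fan $\Sigma_0$ in which any two unit vectors of the same cone are within distance $c/L$, and in which no cone contains two of the given rays. For nonzero $x,y$ in one cone of $\Sigma_0$,
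\begin{equation}\label{eq:mono}
h(x+y)\ \ge\ h(x+|y|\hat x)-L|y|\,|\hat y-\hat x|\ \ge\ h(x)+|y|\,h(\hat x)-c|y|\ \ge\ h(x).
\end{equation}

Take $R$ so large that $S$ contains the ray generators of $\Sigma_0$. Whenever the current fan has a two-dimensional cone whose generators satisfy $h(u+u')\le R$, make the star subdivision at $u+u'$. This is the blow-up of a smooth toric stratum of codimension two, so the fan stays smooth and projective. Each step adds a new element of the finite set $S$, so the process stops at some fan $\Sigma$.

Suppose that $w\in S$ is not a ray generator of $\Sigma$. By smoothness, $w$ is a combination, with positive integer coefficients, of the generators of some cone. Since $w$ is primitive, at least two generators $u,u'$ occur. Then $w-(u+u')$ lies in the same cone, and \eqref{eq:mono} gives $h(u+u')\le h(w)\le R$. This contradicts the fact that the process has stopped.
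\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
Indices with $v_i=0$ are ignored in this proof. Let $\Sigma_*$ be the fan of $\p^{2g}$ cut by the hyperplanes $e_i^\perp$. Apply Lemma \ref{lem:fan} to the invariant gauge, with $R$ so large that all $u_i$ lie in $S$, and with no two distinct $u_i$ in a common cone. Let $Y$ be the resulting toric variety. The distinct divisors among the $D_{u_i}\subset Y$ are disjoint.

Each cone lies on one side of $e_i^\perp$, so $y_i$ extends to a morphism $\cB\times Y\to\p^1$. On each torus orbit of $Y$, for fixed $b$, it is identically $0$, identically $\infty$, or a multiple of a non-trivial character. Hence
\[
C_i=(\cB\times D_{u_i})\cap\{y_i=-1\}
\]
is smooth over $\cB$, and in each fibre it meets the toric strata of $D_{u_i}$ transversally.

For $i=1,\dots,n$ in turn, blow up $d_i$ times the copy of $C_i$ in the current strict transform of $\cB\times D_{u_i}$. The centre is a Cartier divisor in this strict transform, which therefore remains isomorphic to $\cB\times D_{u_i}$. So every centre is smooth over $\cB$, and the blow-ups commute with restriction to fibres. We obtain a smooth projective family $X\to\cB$ satisfying (1).

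In a fibre, each centre has local equations $x_1=s=0$, where the boundary is $x_1\cdots x_l=0$ and $x_1,\dots,x_l,s$ are part of a coordinate system. Such a blow-up preserves simple normal crossings. It also preserves the triviality of the sum of the canonical class and the boundary. This gives (2).

By construction, the prime divisors of $X_b$ are precisely
\[
\cV_b\cup\{\nu_u\mid u\in S\}.
\]
The set $S$ is $G$-invariant because $h$ is. So (3) follows from Lemma \ref{lem:conf}.
\end{proof}

\begin{remark}
One autonomous leaf is enough to supply a gauge. Suppose that $f(b)=b$, and that $f$ preserves Laurent polynomials $H_j$ on $T_b$ whose exponents have the origin in the interior of their convex hull. Then $h(w)=-\min_j\nu_w(H_j)$ is an invariant gauge by Lemma \ref{lem:conf}. Hence the whole deautonomised family of $f$ can be regularised.
\end{remark}

\subsection{Linear action on the Picard group and degree growth}

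Keep the setting of Theorem \ref{th:reg}, and let $b$ be non-resonant. Then two hypersurfaces $\{1+y_i=0\}$ and $\{1+y_j=0\}$ with $i\ne j$ have no common component, in $\eps$ or in any quiver obtained from it. Indeed, a common component would give a nonzero $k\in K$, supported on $\{i,j\}$, with $y^k(b)=\pm1$. For $v_i\ne0$ define the effective $\Q$-divisor
\[
E_i=\sum_{Z\subset\{1+y_i=0\}}\ \sum_{r=1}^{d_i}\frac r{d_i}\,[\nu_{Z,u_i,r}].
\]
Let $P\subset\Pic(X_b)\otimes\Q$ be spanned by the $E_i$ and the components $D_u$ of $D$, and let $P_D$ be the span of the $D_u$ alone.

Zero rows of $\eps$ need a word. They remain zero under mutation, and their variables are only permuted or inverted. Hence $K=K_1\oplus K_0$ as a $G$-module, where $K_1$ is supported on the nonzero rows and $G$ acts on $K_0$ by signed permutations.

\begin{lemma}\label{lem:pic}
The space $P$, and the pull-back $f^*:P\to P$ for each $f\in G$, are well defined and independent of the non-resonant parameter $b$. The map $f^*$ permutes the $D_u$. It acts on $P/P_D\cong\Hom(K_1,\Q)$ as $\pm$ the inverse transpose of $f^*|_{K_1}$, the sign being the parity of the number of reversals.
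\end{lemma}

\begin{proof}
The units on $T_b$ are multiples of characters. So the only relations between the generators of $P$ are
\[
\operatorname{div}y^\lambda=\sum_{u\in S}\langle\lambda,u\rangle D_u+\sum_i\{\lambda,e_i\}E_i\sim0 .
\]
Identifying $E_i$ with the dual basis vector $e_i^*$ gives $P/P_D\cong\Hom(K_1,\Q)$.

We follow $f$ one operation at a time. For the intermediate quivers we transport $S$ by the tropical maps, and regard divisors as formal sums of the valuations in $\cV_b\cup\{\nu_u\}_{u\in S}$. By the proof of Lemma \ref{lem:conf}, a mutation with $v_k\ne0$ pulls back $D_{u'}$ to $D_u$ and $E_j'$ to $E_j$ for $j\neq k$, while
\[
\mu_k^*E_k'=\sum_{Z\subset\{1+y_k=0\}}\ \sum_{r=0}^{d_k}\Big(1-\frac r{d_k}\Big)[\nu_{Z,u_k,r}].
\]
Evaluating each valuation on $1+y_k$ gives
\[
\operatorname{div}(1+y_k)=\sum_{Z\subset\{1+y_k=0\}}\ \sum_{r=0}^{d_k}[\nu_{Z,u_k,r}]-\sum_j[\eps_{jk}]_+E_j-\sum_{u\in S}[-\langle e_k,u\rangle]_+D_u .
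\]
Therefore
\begin{equation}\label{eq:Ek}
\mu_k^*E_k'\sim-E_k+\sum_j[\eps_{jk}]_+E_j+\sum_{u\in S}[-\langle e_k,u\rangle]_+D_u .
\end{equation}
These formulae do not involve $b$. Modulo the $D_u$ they express the basis dual to $(e_j')$ in terms of the basis dual to $(e_j)$. A relabelling permutes both the $E_i$ and the $e_i$. A reversal fixes the $E_i$ and negates the $e_i$, which accounts for the sign.
\end{proof}

\begin{definition}
Fix a nonzero $\delta\in K$ and put $q=y^\delta$. An element $f\in G$ is a \emph{translation} if
\[
f^*k=k+t(f)(k)\,\delta\qquad(k\in K)
\]
for some $t(f)\in\Hom(K/\Z\delta,\Z)$. The translations form a subgroup $\cT$, and $t$ is a homomorphism on it.
\end{definition}

A translation fixes $q$ and multiplies the other parameters by powers of $q$. If $t(f)\ne0$, it therefore defines a system of $q$-difference equations of order $2g$.

\begin{theorem}\label{th:deg}
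Let $G$ preserve a gauge. The degree of $f\in G$ is the same on all non-resonant leaves, and it has the following properties.
\begin{enumerate}
\item For any norm on $\operatorname{End}(P\otimes\R)$ we have $\deg f\asymp\|f^*\|$, uniformly on $G$. In particular, $\lim_{m\to\infty}(\deg f^m)^{1/m}$ is the larger of $1$ and the spectral radius of $(f^{-1})^*$ on $K$.
\item The homomorphism $t$ has finite kernel, and $\deg f\asymp1+|t(f)|^2$ uniformly on $\cT$.
\item On a subgroup of finite index in $\cT$, the degree is a polynomial of degree at most two in $t(f)$ whose quadratic part is positive definite.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a non-resonant $b$. Write $A\preceq B$ if $B-A$ lies in the closure of the effective cone of $X_b$. We use the standard fact that this cone contains no line, so that intervals for $\preceq$ are bounded.

(1) Let $H$ be the pull-back of the hyperplane class under $X_b\to\p^{2g}$. The total transform of $D_u\subset Y$ is $D_u+\sum_{u_i=u}d_iE_i$, so $H\in P$. The class $f^*H$ is that of the strict transform of a general hyperplane. Its image in $\p^{2g}$ is a hypersurface of degree $\deg f$. It follows that
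\[
\deg f=(f^*H)\cdot H^{2g-1},\qquad f^*H\preceq(\deg f)\,H .
\]
The first formula shows that $\deg f$ is independent of $b$ and is linear in $f^*$, so $\deg f\le C\|f^*\|$.

Conversely, let $A$ be one of the generators $D_u,E_i$. The pull-back of the sum of the coordinate hyperplanes contains every prime divisor outside $T_b$. So $A$ and $(2g+1)H-A$ are effective on every non-resonant fibre. Pulling back from $X_{f(b)}$ gives
\[
0\preceq f^*A\preceq(2g+1)(\deg f)\,H .
\]
Hence $\|f^*\|\le C'\deg f$. The formula for the limit now follows from Lemma \ref{lem:pic}.

(2), (3) Let $\cT_0\subset\cT$ consist of the translations which fix $S$ pointwise and have positive sign. It has finite index. For $f\in\cT_0$ put $U_f=f^*-1$ on $P$. These operators kill $P_D$. Since $t(f)(\delta)=0$, the product of any two of them vanishes on $P/P_D$. So the product of any three vanishes on $P$.

We claim that $U_f^2=0$ implies $f=\mathrm{id}$. If $U_f^2=0$, then for each generator $A$ the class $(f^m)^*A=A+mU_fA$ is effective for all $m\in\Z$. Thus $0\preceq\pm U_fA$, and so $U_f=0$. Then $f$ acts trivially on $K_1$. It also acts trivially on $K_0$, where it is both unipotent and of finite order. So $f$ preserves $T_b$, and has degree one there.

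Since $f^{\tr}$ fixes the rays of the fan of $\p^{2g}$, this linear map fixes each coordinate hyperplane. It is therefore multiplication by an element of the torus. The divisors $E_i$ and $f^*E_i$ are linearly equivalent and are both exceptional over $\p^{2g}$, so they are equal. Hence $f$ preserves $\{1+y_i=0\}$, and so fixes $y_i$, whenever $v_i\ne0$. These characters generate $M$. Thus $f$ is the identity on every non-resonant leaf, which proves the claim.

If $f\in\cT_0$ and $t(f)=0$, then $U_fP\subset P_D$, so $U_f^2=0$ and $f=\mathrm{id}$. Hence $t$ is injective on $\cT_0$ and has finite kernel on $\cT$. Choose a basis $f_1,\dots,f_s$ of the free abelian group $\cT_0$. For $f=\prod f_j^{m_j}$, the operator $f^*=\prod(1+U_{f_j})^{m_j}$ is a polynomial of degree at most two in $(m_j)$. So is $\deg f$, and we call its quadratic part $Q$.

For $f\ne\mathrm{id}$ we have $(f^l)^*=1+lU_f+\binom l2U_f^2$ with $U_f^2\ne0$. By (1), $\deg f^l\asymp l^2$. So the rational quadratic form $Q$ is positive on all nonzero integer vectors, and is therefore positive definite. This proves (3), and proves (2) on $\cT_0$. Multiplication by one of finitely many coset representatives changes $\|f^*\|$ by a bounded factor and $t(f)$ by a bounded amount. This gives (2) on $\cT$.
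\end{proof}

Part (1) says that the entropy can be read from the evolution of the parameters. For maps of the plane this is the principle of full deautonomisation \cite{SMWG}. The exclusion of linear growth is the analogue of a well-known property of surface automorphisms \cite{DF}.

\section{Deautonomised dimer systems and $q$-Painlev\'e equations}

\subsection{Consistent graphs}

Let $\Gamma$ be a bipartite graph on the real two-torus whose $n$ faces are discs. Orient its edges from white to black, so that edge weights define a weight for every cycle. A \emph{zigzag path} turns maximally right at black vertices and maximally left at white ones. The graph is \emph{consistent} if, on the universal cover, no zigzag path is closed or crosses itself, and no two of them cross twice in the same order.

The homology classes of the perfect matchings, measured from a fixed one, have a lattice polygon $\Delta$ as their convex hull. Every convex lattice polygon arises in this way from a consistent graph \cite{GK,Gul,IU}. Suppose that $\Delta$ has $g\geq1$ interior and $\ell$ boundary lattice points. Let $\eps$ be the quiver dual to $\Gamma$, and let $\partial:\Lambda\to H_1(\Gamma,\Z)$ send $e_i$ to the boundary of the $i$-th face. We use the following known facts; a convenient survey is \cite[Section 2]{BGMS}.

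\begin{enumerate}
\item[(D1)] \cite{GK} The homology classes of the zigzag paths are the $\ell$ primitive side segments of $\Delta$, and $n=2g+\ell-2$. Gluing a disc to $\Gamma$ along each zigzag path gives a closed oriented surface $\widehat S$ of genus $g$. The entry $\eps_{ij}$ is the intersection number of $\partial e_i$ and $\partial e_j$ on $\widehat S$.
\item[(D2)] \cite{Br,Gul,IU} Each vertex of $\Delta$ is the class of exactly one perfect matching, and every edge of $\Gamma$ belongs to at least one of these \emph{corner matchings}.
\item[(D3)] \cite[Section 4]{GK} The square move at a quadrilateral face $k$ gives a consistent graph with quiver $\mu_k(\eps)$ and with the same zigzag paths. It comes with a subtraction-free rational change of edge weights. Under this change the face weights transform by \eqref{eq:mut} and the weights of the zigzag paths are preserved. The total weights of the matchings in the various homology classes are all multiplied by one common factor.
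\end{enumerate}
Contraction and insertion of two-valent vertices are allowed throughout, and change none of these data.

The face boundaries and zigzag paths span $H_1(\Gamma,\R)$, and the zigzag paths span the kernel of the surjection onto $H_1(\widehat S,\R)$. So (D1) shows that $\eps$ has rank $2g$, and that $K$ consists of those $\lambda$ for which $\partial\lambda$ is a real combination of zigzag paths. Evaluation on face boundaries then gives
\begin{equation}\label{eq:N}
N_\R\cong\{\omega\in H^1(\Gamma,\R)\mid \omega\text{ vanishes on all zigzag paths}\}.
\end{equation}
The lattice $K$ has rank $\ell-2$ and contains $\delta=\sum e_i$, which generates $\ker\partial$. Face weights coming from edge weights satisfy $q=\prod y_i=1$. Deautonomisation consists in dropping this condition \cite{BGM}.

Consider a sequence of square moves followed by a homeomorphism of the torus which carries the resulting graph to $\Gamma$. The homeomorphism may reverse the orientation or exchange the colours. It acts as a relabelling, together with a reversal if it does exactly one of these two things. Such sequences give a subgroup $G_\Gamma\subset\Aut(\eps)$. Let $G_\Gamma^+$ be the group generated by $G_\Gamma$ and all reflections.

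\subsection{The action by pseudo-isomorphisms}

Represent $\omega$ in \eqref{eq:N} by a real function on the edges, and let $\omega(\Pi)$ be its sum over a perfect matching $\Pi$. For each class $\gamma$ that contains a matching, put $m_\gamma(\omega)=\min_{[\Pi]=\gamma}\omega(\Pi)$. Define
\[
h_\Gamma(\omega)=\max_\gamma m_\gamma(\omega)-\min_\gamma m_\gamma(\omega).
\]
Adding a coboundary changes all the $m_\gamma$ by the same amount, so $h_\Gamma$ is well defined. The next lemma reflects the compactness of tropical isospectral sets, which is familiar from the Toda lattice \cite{IT}.

\begin{lemma}\label{lem:gauge}
The function $h_\Gamma$ is a gauge, and it is invariant under $G_\Gamma^+$.
\end{lemma}

\begin{proof}
The function is piecewise linear, positively homogeneous and non-negative. Suppose that $h_\Gamma(\omega)=0$, so that all $m_\gamma$ have a common value $m$. Then every matching has $\omega(\Pi)\geq m$, and by (D2) equality holds for the corner matchings.

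Let $\xi$ be the average of the indicator functions of the corner matchings. By (D2) it is positive on every edge, and its sum at each vertex is $1$. For any real $1$-cycle $c$ and any small $\theta$ of either sign, $\xi+\theta c$ has the same two properties. By Birkhoff's theorem it is a convex combination of perfect matchings. Hence $m+\theta\,\omega(c)\ge m$, which forces $\omega(c)=0$. Thus $\omega=0$ in $H^1(\Gamma,\R)$, and $h_\Gamma$ is a gauge.

Now let $\Gamma'$ be obtained by a square move at $k$. Give each edge $e$ of $\Gamma$ the weight $s^{\omega(e)}$, and let $\omega'$ record the orders of the new weights as $s\to0^+$. No cancellation occurs, because all expressions are subtraction-free. By (D3), $\omega'$ vanishes on the zigzag paths and corresponds to $\mu_k^{\tr}(\omega)$ under \eqref{eq:N}. Also $m_\gamma(\omega')-m_\gamma(\omega)$ is independent of $\gamma$. So $h_{\Gamma'}\circ\mu_k^{\tr}=h_\Gamma$.

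A homeomorphism only permutes the matchings and their classes, and reflections act trivially by Lemma \ref{lem:refl}. This proves the invariance.
\end{proof}

\begin{theorem}\label{th:dimer}
Let $\Gamma$ be a consistent graph whose polygon has $g\geq1$ interior and $\ell$ boundary lattice points.
\begin{enumerate}
\item There is a smooth projective family of rational $2g$-folds $X_b$, $b\in\cB\cong(\C^*)^{\ell-2}$, with a simple normal crossing anticanonical divisor, such that every $f\in G_\Gamma^+$ is a pseudo-isomorphism $X_b\dashrightarrow X_{f(b)}$ for every $b$. On the fibres with $q=1$, translations are pseudo-automorphisms.
\item On non-resonant leaves, the translations in $G_\Gamma^+$ satisfy $\deg f\asymp1+|t(f)|^2$.
\item Every $f\in G_\Gamma$ either has finite order or satisfies $\deg f^m\asymp m^2$ on non-resonant leaves as $m\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
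Parts (1) and (2) follow from Lemma \ref{lem:gauge} and Theorems \ref{th:reg} and \ref{th:deg}.

For (3), consider the points with all $y_i>0$ and $q=1$. They are exactly the face weights of positive edge weights, so $f$ preserves this set. Hence $f^*\delta=\pm\delta$. On this set each $y^k$, $k\in K$, is a product of real powers of weights of zigzag paths. By (D3), $f$ only permutes these weights, possibly inverting them. So some power $f^{m_0}$ fixes $\delta$ and acts trivially on $K/\Z\delta$, and is therefore a translation. If $t(f^{m_0})=0$, then $f$ has finite order by Theorem \ref{th:deg}(2). Otherwise $\deg f^m\asymp m^2$ by Theorem \ref{th:deg}(1) and (2).
\end{proof}

\subsection{The 4-dimensional $q$-Painlev\'e I system}

The varieties of \cite{STC} depend on eight parameters $b_j\in\C^*$. In the notation of that paper, put
\begin{equation}\label{eq:y}
\begin{aligned}
y_1&=-\frac{p_1}{b_7},& y_2&=-\frac{b_{24}}{p_1q_2p_2},& y_3&=-\frac{q_1q_2p_2}{b_{17}},& y_4&=-\frac{b_{14}}{q_1},\\
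y_5&=-\frac{p_2}{b_{21}},& y_6&=-\frac{b_{10}}{q_1p_1p_2},& y_7&=-\frac{q_1p_1q_2}{b_3},& y_8&=-\frac{b_{28}}{q_2}.
\end{aligned}
\end{equation}
The log-canonical bracket $\{q_i,p_j\}=\delta_{ij}q_ip_j$ gives the quiver with $\eps_{i+4,j+4}=\eps_{ij}$ (indices modulo $8$) and
\[
(\eps_{ij})_{1\le i\le4}=\begin{pmatrix}
0&0&-1&1&0&1&-1&0\\
0&0&1&-1&-1&0&2&-1\\
1&-1&0&0&1&-2&0&1\\
-1&1&0&0&0&1&-1&0
\end{pmatrix}.
\]
In the coordinates $(q_1,p_1,q_2,p_2)$, the vectors $v_1,\dots,v_4$ are
\[
(1,0,0,0),\quad(-1,0,-1,1),\quad(0,-1,1,-1),\quad(0,1,0,0).
\]
The vectors $v_5,\dots,v_8$ are obtained by exchanging the two pairs of coordinates.

Twenty of the 28 centres in \cite{STC} are toric strata. The other eight are $V_7$, $V_{24}$, $V_{17}$, $V_{14}$, $V_{21}$, $V_{10}$, $V_3$, $V_{28}$, and in this order they are the loci $D_{v_i}\cap\{1+y_i=0\}$. So the prime divisors of the variety in \cite{STC} are those in $\cV_b$ together with 28 monomial valuations.

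This quiver is dual to a graph $\Gamma$, whose vertices we list as oriented cycles of the quiver. They are
\[
\text{black: }(1,6,7),\ (4,2,7),\ (1,4,6,3),\qquad\text{white: }(1,6,3),\ (4,6,7),\ (1,4,2,7),
\]
and their images under $i\mapsto i+4$. In each double arrow, one arrow is used by two triangles and the other by two quadrilaterals. The quotient by $i\mapsto i+4$ is the standard consistent graph of the first del Pezzo surface \cite{FHKVW}, whose quiver is that of the Somos-4 recurrence. So $\Gamma$ is a double cover of that graph and is consistent, with $g=2$ and $\ell=6$.

The group $\widetilde W(A_1^{(1)})\times\widetilde W(A_1^{(1)})$ of \cite{STC} is generated by $\sigma$, $\pi$, $\varphi=\pi r_0$ and $r_2$. Substituting \eqref{eq:y} into the formulae of \cite{STC} shows that all four lie in $G_\Gamma^+$, as follows.
\begin{itemize}
\item $\sigma$ is the relabelling $i\mapsto i+4$, and $\pi$ is $y_i\mapsto y_{5-i}^{-1}$. Both are symmetries of $\Gamma$.
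\item The map $\varphi$ in \eqref{eq:STC} becomes
\[
\bar y_1=\frac1{y_8},\quad \bar y_2=\frac{y_1y_4}{1+y_4},\quad \bar y_3=y_2(1+y_4)(1+y_8),\quad \bar y_4=\frac{y_3y_8}{1+y_8},
\]
together with the same formulae shifted by $4$. This is $\mu_4\mu_8$ followed by $i\mapsto i+1$. The square moves at $4$ and $8$ produce the black vertices $(1,6,3)$, $(1,2,4)$, $(1,6,4,7)$, the white vertices $(1,2,7)$, $(1,6,4)$, $(5,2,4,7)$, and their shifts by $4$. The relabelling turns this graph back into $\Gamma$.
\item Mutation at $3$, $4$ and then $1$ makes rows $1$ and $2$ equal. The resulting reflection acts on the parameters as in \eqref{eq:table} below, and by
\[
(y_1,y_4,y_5,y_8)\mapsto\Big(\frac{F_1}{y_3F_2},\ \frac{F_4}{y_1F_3},\ \frac{y_2y_5F_4}{F_2},\ \frac{y_2y_8F_4}{F_2}\Big).
\]
Here $F_i=1+y_i+y_iy_{i'}+y_iy_{i'}y_{i''}$, where $i\mapsto i'$ is the cycle $(1\,3\,2\,4)$. This is the map $r_2$.
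\end{itemize}

A basis of $K$ is given by the exponents of $q=\prod y_i$ and of
\[
a_0=\frac{y_1y_2y_5}{y_8}=\frac{b_{24}}{b_7b_{21}b_{28}},\quad
a_1=y_1y_2y_3y_4=\frac{b_{14}b_{24}}{b_7b_{17}},\quad
a_2=y_2y_4y_5y_7=\frac{b_{14}b_{24}}{b_3b_{21}} .
\]
These four quantities are the parameters that remain after rescaling $q_1,p_1,q_2,p_2$.

\begin{theorem}\label{th:4D}
Put
\[
x=\frac{b_{24}(q_1-b_{14})(p_2-b_{21})}{b_{21}\,q_1p_1q_2p_2},\qquad \rho=\frac{1+x/a_2}{1+x}.
\]
The involution
\[
r_4:\ \left\{
\begin{aligned}
(q_1,p_1,q_2,p_2)&\mapsto\Big(\frac{q_1}\rho,\ \ p_1\frac{q_1-\rho b_{14}}{q_1-b_{14}},\ \ \frac{q_2}{\rho}\cdot\frac{b_{21}-\rho p_2}{b_{21}-p_2},\ \ \rho p_2\Big),\\
(b_3,b_7,b_{24},b_{28})&\mapsto(a_2b_3,\ b_7/a_2,\ b_{24}/a_2,\ a_2b_{28}),
\end{aligned}\right.
\]
with the other $b_j$ fixed, acts by pseudo-isomorphisms on the family of \cite{STC}. The translations in the group generated by $r_4$ and $\widetilde W(A_1^{(1)})\times\widetilde W(A_1^{(1)})$ realise every shift
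\[
(a_0,a_1,a_2)\mapsto(q^{t_0}a_0,\ q^{t_1}a_1,\ q^{t_2}a_2),\qquad t\in\Z^3,
\]
with generic degree $\asymp1+|t|^2$. The translations in $\widetilde W(A_1^{(1)})\times\widetilde W(A_1^{(1)})$ all have $t_2=0$.
\end{theorem}

\begin{proof}
Mutate at $4$, $5$ and then $2$. The new variables, in order, are
\begin{gather*}
\frac{y_1y_4\,x}{(1+y_4)(1+x)},\qquad \frac1x,\qquad \frac{y_3y_5}{1+y_5},\qquad\frac{1+x}{y_4},\\
\frac{1+x}{y_5},\qquad y_6(1+y_4),\qquad\frac{a_2}{x},\qquad\frac{y_8(1+y_5)\,x}{1+x},
\end{gather*}
where $x=y_2(1+y_4)(1+y_5)$ agrees with the expression in the statement. The seventh and second basis vectors now differ by $e_2+e_4+e_5+e_7\in K$, so rows $2$ and $7$ are equal.

Exchanging these two variables and fixing the other six gives $x\mapsto x/a_2$ and $a_2\mapsto1/a_2$. Put $A=(1+\rho y_4)/(1+y_4)$ and $B=(1+\rho y_5)/(1+y_5)$. Solving for the original variables, we find that $y_1,\dots,y_8$ are multiplied by
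\[
a_2A,\quad\frac1{a_2AB},\quad\frac B\rho,\quad\rho,\quad\rho,\quad\frac1A,\quad\frac{AB}{a_2\rho^2},\quad\frac{a_2\rho}B
\]
respectively. By \eqref{eq:y} this is $r_4$, which is therefore a reflection. By Lemmas \ref{lem:conf} and \ref{lem:refl} it respects the sets $\cV_b$ and fixes each of the 28 monomial valuations. So it is a pseudo-isomorphism of the varieties of \cite{STC}.

The generators act on the parameters by
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 &a_0&a_1&a_2&q\\\hline
\varphi&a_0/a_2&a_1&q/a_2&q\\
\sigma&qa_0/(a_1a_2)&q/a_1&q/a_2&q\\
\pi&a_0/a_1&1/a_1&a_2/q&1/q\\
r_2&a_0/a_1&1/a_1&a_2&q\\
r_4&a_0/a_2&a_1&1/a_2&q
\end{array}
\end{equation}
The first four preserve the set $\{a_2^{\pm1},(q/a_2)^{\pm1}\}$. So any translation in the group they generate has $t_2=0$. Composing maps of points from right to left, we obtain
\[
t(\varphi\circ\varphi)=(-1,0,0),\qquad t(\sigma\circ r_2\circ r_4)=(1,1,1),\qquad t(\varphi\circ r_4)=(0,0,1).
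\]
These vectors generate $\Z^3$. The degree estimate is Theorem \ref{th:dimer}(2).
\end{proof}

In particular $\varphi\circ r_4$ is a fourth-order $q$-Painlev\'e equation with time variable $a_2$, and it is independent of the two equations in \cite{STC}.

\section{Conclusion}

We have constructed smooth projective spaces of initial conditions for the deautonomised dimer systems of all lattice polygons with an interior point, and determined their degree growth. The construction treats the two kinds of singularity separately. The confining patterns are dictated by the quiver, and the cyclic patterns are collected in a sublevel set of a tropical conserved quantity. Formula \eqref{eq:Ek} then gives the action on divisor classes with no computation in charts.

Some questions remain. Our varieties are in general far from minimal, and we do not claim that the Hamiltonians of the autonomous system are anticanonical sections, as they are in \cite{STC}. It would be interesting to know for which polygons a smooth model with that property exists. We have not shown that $G_\Gamma^+$ accounts for all Cremona isometries. Finally, the method is confined to cluster transformations, and an analogue for additive and elliptic equations is still to be found.

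\end{document}
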